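\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\dom}[1]{#1\textup{-domdim}\,}
\newcommand{\cod}[1]{#1\textup{-codim}\,}
\newcommand{\mo}{\textup{-mod}}
\newcommand{\II}{\mathbb{I}}

\begin{document}
\title{\bf An elementary proof of the correspondence for almost $n$-precluster tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $n\geq2$, Li and Zhang showed that almost $n$-precluster tilting modules over Artin algebras correspond bijectively to almost $n$-minimal Auslander-Gorenstein algebras. We give a short, self-contained proof of this theorem. Its essential step consists of applying one Hom functor to an injective resolution of the algebra. Relative homology, tilting theory and left-right symmetry theorems are not needed.
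\end{abstract}

{\small {\bf Key words and phrases:} Faithfully balanced module, Relative dominant dimension, Higher Auslander-Reiten translation}

{\small {\bf Mathematics Subject Classification 2020:} 16E10, 16E65, 16G10}

\section{Introduction}

Given an Artin algebra $\Lambda$, form the direct sum $\II(\Lambda)$ of the indecomposable injective $\Lambda$-modules of projective dimension at most $1$, one from each isomorphism class. The algebra is almost $n$-minimal Auslander-Gorenstein if $\id\Lambda\leq n+1$ and the first $n+1$ terms of its minimal injective resolution lie in $\add\II(\Lambda)$. This class, due to Adachi and Tsukamoto \cite{AT}, contains the $n$-Auslander algebras of Iyama \cite{I} and the $n$-minimal Auslander-Gorenstein algebras of Iyama and Solberg \cite{IS}. Those are the endomorphism algebras of $n$-cluster tilting and of $n$-precluster tilting modules, respectively. Li and Zhang found the modules that play this role for the larger class (Definition \ref{def:mod}). Our purpose is to give a simpler proof of their main result \cite[Theorem 4.11]{LZ}.

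\begin{theorem}{\rm (Theorem \ref{thm:main})}
For $n\geq2$, the assignment $(A,M)\mapsto\End_AM$ is a bijection from the equivalence classes of almost $n$-precluster tilting modules $M$ over Artin algebras $A$ onto the Morita equivalence classes of almost $n$-minimal Auslander-Gorenstein algebras.
\end{theorem}

The difficulty is to deduce $\tau_nM\in\add M$ from $\id\Lambda\leq n+1$, where $\Lambda=\End_AM$. A standard computation shows that $C=D\Hom_A(M,\tau_nM)$ is an $(n+1)$-st cosyzygy of $\Lambda$, and hence is injective. If $M$ were a generator, then $\Hom_A(M,-)$ would be fully faithful and we would be done. An almost $n$-precluster tilting module, however, need not be a generator.

Two ways around this are in the literature. Li and Zhang take a cotilting $\Lambda$-module provided by \cite{AT}, turn it into a relative cotilting $A$-module by \cite[Theorem 2.10]{IS}, and conclude with the relative homology of Auslander and Solberg \cite{AS1}. Cruz and Psaroudakis \cite{CP} prove a more general correspondence for algebras over a field, in which $\Lambda$ is assumed to be Gorenstein on both sides. They compute an inverse translate from a resolution of $D\Lambda$, and then reach $\tau_n$ through the opposite algebra and a left-right symmetry theorem for relative dominant dimension \cite[Lemmas 3.1 and 3.4]{CP}. Before this can be applied to Theorem 1, one has to know that the algebras in question are Gorenstein on both sides.

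We work only with the injective resolution of $\Lambda$ that ends in $C$. Write $I={}_\Lambda M$. Since $\pd I<n$, the last three terms of this resolution stay right exact under $\Hom_\Lambda(I,-)$. This says precisely that $\tau_nM\cong D\Hom_\Lambda(I,C)$, and the latter module lies in $\add M$ because $C$ is injective. The outcome is the following criterion.

\begin{theorem}{\rm (Theorem \ref{thm:key})}
Let $M$ be a cogenerator over $A$ with $\Ext^i_A(M,M)=0$ for $1\leq i\leq n-1$, and put $\Lambda=\End_AM$. If $\pd{}_\Lambda M<n$, then $\tau_nM\in\add M$ if and only if $\id\Lambda\leq n+1$.
\end{theorem}

The simplification lies in this direct route; the formulas along it have precedents. The one for $C$ occurs in the proof of \cite[Proposition 3.9]{CK} and in \cite[Lemma 4.5]{LZ}. The one for $\tau_nM$ is obtained in \cite[Remark 3.3]{CP} by the method and under the hypotheses described above, and that is the earlier work closest to ours. The use of the functors $\Hom(-,M)$ and $D\Hom(M,-)$ as a dictionary between $A$ and $\Lambda$ follows Ma and Sauter \cite[Section 2]{MS}. The auxiliary statements are known as well, but we prove each of them, so that the argument depends only on textbook facts.

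Section 2 fixes notation and treats the double centralizer property. Section 3 translates three of the four conditions on $M$ into conditions on $\Lambda$. Section 4 translates the fourth, which is Theorem 2, and deduces Theorem 1.

\section{Preliminaries}

We work with Artin algebras over a commutative artinian ring $R$, with Matlis duality $D$, and with finitely generated left modules. Maps act on the left, so a $B$-module $N$ is also a left module over $\End_BN$. The direct summands of the powers $N^r$ form the category $\add N$, and $N$ is a cogenerator if $DB\in\add N$. The letters $n\geq1$ and $m\geq0$ denote integers. Our reference for basic facts is \cite{ARS}.

\subsection{Resolutions}

Let $\nu=D\Hom_A(-,A)$ be the Nakayama functor of an algebra $A$. There is an isomorphism
\begin{equation}\label{eq:nu}
D\Hom_A(X,\nu P)\cong\Hom_A(P,X),
\end{equation}
natural in the module $X$ and in the projective module $P$. If $\cdots\to P_1\to P_0\to X\to0$ is a minimal projective resolution, then $\tau_nX=\tau\Omega^{n-1}X$ is given by the exact sequence
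\begin{equation}\label{eq:tau}
0\to\tau_nX\to\nu P_n\to\nu P_{n-1}.
\end{equation}

For an injective $\Lambda$-module $I$, we write $\dom{I}\Lambda\geq n+1$ if there is an exact sequence $0\to\Lambda\to I_0\to\cdots\to I_n$ with all $I_j\in\add I$. For a cogenerator $M$ over $A$, we write $\cod{M}A\leq m$ if there is an exact sequence $0\to A\to M_0\to\cdots\to M_m\to0$ with all $M_j\in\add M$ that stays exact under $\Hom_A(-,M)$. In \cite{LZ} both notions are phrased with minimal resolutions. This makes no difference, as the minimal resolution of either kind is a direct summand of any other.

\subsection{Faithfully balanced modules}

A $B$-module $N$ with endomorphism algebra $E$ is \emph{faithfully balanced} if the natural map $B\to\End_EN$ is bijective. The next lemma is classical (see \cite{AS,MS}), and we prove it by the trick familiar from the density theorem.

\begin{lemma}\label{lem:bal}
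A $B$-module $N$ is faithfully balanced in each of the following cases.

$(1)$ $N$ is a cogenerator.

$(2)$ $N$ is injective and $\dom{N}B\geq2$.
\end{lemma}

\begin{proof}
In both cases there is an exact sequence $0\to B\xrightarrow{f}N^r\xrightarrow{g}N^s$ such that every map $B\to N$ factors through $f$. In case (1), let the coordinates of $f(1)$ generate $N$ over $R$, and use that $N$ is faithful and that every module embeds in a power of $N$. In case (2), enlarge the first two terms of the injective resolution of $B$ to powers of $N$, and use that $N$ is injective.

Put $x=f(1)$, so that each element of $N$ is $h(x)$ for some $B$-linear map $h:N^r\to N$. Let $\varphi\in\End_EN$ act coordinatewise on the powers of $N$. It commutes with $g$ and with every $h$, since these are matrices over $E$. Hence $g\varphi(x)=\varphi g(x)=0$, and so $\varphi(x)=bx$ for a unique $b\in B$. Then $\varphi h(x)=h\varphi(x)=bh(x)$ for all $h$. Thus $\varphi$ is multiplication by a unique element of $B$.
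\end{proof}

Two pairs $(B,N)$ and $(B',N')$, each consisting of an algebra and a module, are \emph{equivalent} if some equivalence $B\mo\to B'\mo$ carries $\add N$ onto $\add N'$.

\begin{lemma}\label{lem:morita}
The equivalence class of $(\End_BN,N)$ depends only on that of $(B,N)$.
\end{lemma}

\begin{proof}
Let $E=\End_BN$. Evaluation at $N$ identifies $E\mo$ with the category of those additive functors from $\add N$ to abelian groups that are quotients of representable ones. Since ${}_EN\cong\Hom_B(B,N)$, the subcategory $\add{}_EN$ corresponds to the direct summands of the functors $\Hom_B(P,-)$ with $P$ projective. This description involves only the category $B\mo$ and its subcategory $\add N$.
\end{proof}

\section{Cogenerators and relative dominant dimension}

Let $M$ be a faithfully balanced $A$-module and $\Lambda=\End_AM$. We write $I$ for $M$ regarded as a $\Lambda$-module, so that $A=\End_\Lambda I$. If $X$ is a module over one of these two algebras, then
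\[
X^*=\Hom(X,M)\qquad\text{and}\qquad X^\vee=D\Hom(M,X)
\]
are modules over the other. Both constructions are additive contravariant functors, and the definitions give
\begin{align}
A^*&\cong I,& I^*&\cong A,& M^*&\cong\Lambda,& \Lambda^*&\cong M,\label{eq:star}\\
(DA)^\vee&\cong I,& I^\vee&\cong DA,& M^\vee&\cong D\Lambda,& (D\Lambda)^\vee&\cong M.\label{eq:vee}
\end{align}
Under the identifications \eqref{eq:star}, the evaluation map $X\to X^{**}$ is the identity for $X=A,I,M,\Lambda$. Therefore $(-)^*$ gives mutually inverse dualities
\begin{equation}\label{eq:dual}
\add(A\oplus M)\longleftrightarrow\add(I\oplus\Lambda).
\end{equation}

We begin by reading off three translations. They correspond to \cite[Theorems 3.3 and 3.6]{LZ}. Part (1) goes back to M\"uller \cite{Mu}, and a more general form of (2) is in \cite{C}.

\begin{prop}\label{prop:dict}
The $A$-module $M$ is a cogenerator if and only if the $\Lambda$-module $I$ is injective. In that case the following hold.

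$(1)$ $\Ext^i_A(M,M)=0$ for $1\leq i\leq n-1$ if and only if $\dom{I}\Lambda\geq n+1$.

$(2)$ $\cod{M}A\leq m$ if and only if $\pd I\leq m$.
\end{prop}

\begin{proof}
By \eqref{eq:vee}, $DA\in\add M$ is equivalent to $I\in\add D\Lambda$. When this holds, $(-)^*$ is exact on $\Lambda\mo$. So \eqref{eq:dual} matches the exact sequences on its right side with the exact sequences on its left side that stay exact under $(-)^*$. Apply this to sequences of the shapes
\begin{align*}
P_n\to\cdots\to P_0\to M\to0
\ &\longleftrightarrow\ 0\to\Lambda\to I_0\to\cdots\to I_n,\\
0\to A\to M_0\to\cdots\to M_m\to0
\ &\longleftrightarrow\ 0\to Q_m\to\cdots\to Q_0\to I\to0,
\end{align*}
where $P_j$ and $Q_j$ are projective, $I_j\in\add I$ and $M_j\in\add M$. The first line gives (1), because an exact sequence of the shape on the left always exists, and it stays exact under $(-)^*$ precisely when $\Ext^i_A(M,M)=0$ for $1\leq i\leq n-1$. The second line gives (2).
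\end{proof}

Next we see how to recover $\add I$ from $\Lambda$ alone. In \cite{LZ} this is deduced from a theorem of Miyachi \cite{Mi}, but dimension shifting is enough.

\begin{lemma}\label{lem:max}
If $I$ is injective and $\dom{I}\Lambda\geq n+1$, then $\add I$ contains every injective $\Lambda$-module $J$ with $\pd J\leq n$.
\end{lemma}

\begin{proof}
We may take $J$ indecomposable, with simple socle $S$. If $J\notin\add I$, then $\Hom_\Lambda(S,I)=0$, and so $\Ext^i_\Lambda(S,\Lambda)=0$ for $0\leq i\leq n$. A projective resolution of $J$ now yields injections
\[
\Hom_\Lambda(S,J)\hookrightarrow\Ext^1_\Lambda(S,\Omega J)\hookrightarrow\cdots\hookrightarrow\Ext^n_\Lambda(S,\Omega^nJ).
\]
The last group is zero because $\Omega^nJ$ is projective. This contradicts $S\subseteq J$.
\end{proof}

\section{Endomorphism algebras of almost $n$-precluster tilting modules}

We recall the two notions to be compared.

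\begin{definition}\cite{AT}\label{def:alg}
An algebra $\Lambda$ is \emph{almost $n$-minimal Auslander-Gorenstein} if $\id\Lambda\leq n+1\leq\dom{\II(\Lambda)}\Lambda$, with $\II(\Lambda)$ as in the introduction.
\end{definition}

\begin{definition}\cite[Definition 4.2]{LZ}\label{def:mod}
An $A$-module $M$ is \emph{almost $n$-precluster tilting} if

$(1)$ $DA\in\add M$,

$(2)$ $\Ext^i_A(M,M)=0$ for $1\leq i\leq n-1$,

$(3)$ $\tau_nM\in\add M$,

$(4)$ $\cod{M}A\leq1$.
\end{definition}

\subsection{Closure under the higher Auslander-Reiten translation}

Proposition \ref{prop:dict} accounts for all of these conditions except (3), to which we now turn.

\begin{thm}\label{thm:key}
Let $M$ be a cogenerator over $A$ with $\Ext^i_A(M,M)=0$ for $1\leq i\leq n-1$, and put $\Lambda=\End_AM$ and $I={}_\Lambda M$. If $\pd I<n$, then $\tau_nM\in\add M$ if and only if $\id\Lambda\leq n+1$.
\end{thm}

\begin{proof}
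Section 3 applies by Lemma \ref{lem:bal}(1). For projective $A$-modules $P$, \eqref{eq:nu} and \eqref{eq:dual} give natural isomorphisms of $\Lambda$-modules and of $A$-modules, respectively:
\begin{equation}\label{eq:swap}
(\nu P)^\vee\cong P^*,\qquad
(P^*)^\vee\cong D\Hom_\Lambda(A^*,P^*)\cong D\Hom_A(P,A)=\nu P.
\end{equation}
Take a minimal projective resolution $\cdots\to P_1\to P_0\to M\to0$, and let $C$ be the cokernel of $P_{n-1}^*\to P_n^*$. By the hypothesis on $\Ext$, the sequence
\begin{equation}\label{eq:res}
0\to\Lambda\to P_0^*\to\cdots\to P_n^*\to C\to0
\end{equation}
is exact. The modules $P_j^*\in\add I$ are injective, so $\id\Lambda\leq n+1$ if and only if $C$ is injective.

The functor $(-)^\vee$ turns kernels into cokernels, so \eqref{eq:tau} and \eqref{eq:swap} give $C\cong(\tau_nM)^\vee$. If $\tau_nM\in\add M$, it follows that $C\in\add M^\vee=\add D\Lambda$.

Conversely, let $C$ be injective. Then \eqref{eq:res} is an injective resolution of $\Lambda$, and it computes $\Ext^i_\Lambda(I,\Lambda)$. These groups vanish for $i=n$ and $i=n+1$ because $\pd I<n$. In other words,
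\[
\Hom_\Lambda(I,P_{n-1}^*)\to\Hom_\Lambda(I,P_n^*)\to\Hom_\Lambda(I,C)\to0
\]
is exact. By \eqref{eq:swap}, its Matlis dual is an exact sequence $0\to C^\vee\to\nu P_n\to\nu P_{n-1}$ whose last map is that of \eqref{eq:tau}. Hence $\tau_nM\cong C^\vee\in\add(D\Lambda)^\vee=\add M$.
\end{proof}

\subsection{The bijection between modules and algebras}

It remains to assemble the pieces.

\begin{thm}\label{thm:main}
For $n\geq2$, the assignments
\[
(A,M)\mapsto\End_AM\qquad\text{and}\qquad
\Lambda\mapsto\bigl(\End_\Lambda\II(\Lambda),\,\II(\Lambda)\bigr)
\]
are mutually inverse bijections between the equivalence classes of almost $n$-precluster tilting modules over Artin algebras and the Morita equivalence classes of almost $n$-minimal Auslander-Gorenstein algebras.
\end{thm}

\begin{proof}
Both assignments respect equivalence, by Lemma \ref{lem:morita} and because Morita equivalences preserve injectivity and projective dimension.

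Let $M$ be an almost $n$-precluster tilting $A$-module, $\Lambda=\End_AM$ and $I={}_\Lambda M$. Lemma \ref{lem:bal}(1) gives $A=\End_\Lambda I$. By Proposition \ref{prop:dict}, $I$ is injective, $\pd I\leq1<n$ and $\dom{I}\Lambda\geq n+1$. Then $\add I=\add\II(\Lambda)$ by Lemma \ref{lem:max}, and $\id\Lambda\leq n+1$ by Theorem \ref{thm:key}. So $\Lambda$ is almost $n$-minimal Auslander-Gorenstein. By Lemma \ref{lem:morita}, the second assignment sends it to the class of $(\End_\Lambda I,I)=(A,M)$.

Conversely, let $\Lambda$ be almost $n$-minimal Auslander-Gorenstein, and put $I=\II(\Lambda)$, $A=\End_\Lambda I$ and $M={}_AI$. Lemma \ref{lem:bal}(2) gives $\Lambda=\End_AM$. Thus $M$ is faithfully balanced and the first assignment sends $(A,M)$ back to $\Lambda$. Conditions (1), (2) and (4) of Definition \ref{def:mod} hold by Proposition \ref{prop:dict}. Since $\pd I\leq1<n$, condition (3) holds by Theorem \ref{thm:key}.
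\end{proof}

We close with two remarks on the scope of the argument.

\begin{remark}
The constructions in \cite[Theorems 4.8 and 4.9]{LZ} are stated with the equalities $\id\Lambda=n+1=\dom{I}\Lambda$. Under the bijection, these hold exactly when $\tau_nM\neq0$.

Indeed, if $\tau_nM\neq0$, then $C^\vee\cong\tau_nM$ is not injective, so $C\notin\add I$ by \eqref{eq:vee}. The term of degree $n+1$ in the minimal injective resolution of $\Lambda$ differs from $C$ only by a direct summand of $P_n^*$. So it is not in $\add I$ either, and both equalities follow. If $\tau_nM=0$, as happens when $A=M$ is a field, then $C=0$ and $\id\Lambda\leq n$. The proof of Theorem \ref{thm:main} covers the two cases together.
\end{remark}

\begin{remark}
Replace the bound $1$ by $m$ in the definition of $\II(\Lambda)$ and in Definition \ref{def:mod}(4). Then Theorem \ref{thm:main} holds for all $0\leq m<n$, with the same proof.

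It fails for $m=n$. Take $A$ of global dimension $n$ and $M=DA$. Then $\Lambda\cong A^{\rm op}$ has global dimension $n$, so it satisfies the modified Definition \ref{def:alg}, and $\add\II(\Lambda)=\add D\Lambda=\add I$. By Proposition \ref{prop:dict} and Lemmas \ref{lem:max} and \ref{lem:morita}, its only possible preimage is the class of $(A,DA)$. But $\pd DA=n$, so $\tau_nDA$ is nonzero and therefore not injective. In particular, the hypothesis $n\geq2$ in Theorem \ref{thm:main} cannot be dropped.
\end{remark}

\end{document}
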